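\documentclass{amsart}
\usepackage{a4wide, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\proofref}[1]{\noindent {\emph{Proof of Theorem} \ref{#1}.\ }}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\set}[2]{\ensuremath{\{ #1 : #2 \}}}
\newcommand{\genset}[1]{\ensuremath{\langle #1 \rangle}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\fin}{\mathfrak{F}}
\newcommand{\jas}{{}^{\smallfrown}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\dom}{\operatorname{dom}}

\title[Embeddings and covers in the Bergman-Shelah preorder]{Embeddings and Covers in the Bergman-Shelah Preorder on Transformation Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

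\begin{document}

\begin{abstract}
For sets $U$ and $V$ of maps from $\nat$ to $\nat$, let $U\preccurlyeq V$ mean that $V$ together with countably many further maps generates a semigroup containing $U$. We determine exactly which preorders embed in $\preccurlyeq$. In particular, $\preccurlyeq$ has $2^{2^{\aleph_0}}$ equivalence classes. The closed subsemigroups of $\nat^\nat$ fall into $2^{\aleph_0}$ classes, every analytic preorder Borel reduces to $\preccurlyeq$ on them, and exactly two of their non-trivial classes are minimal. We also show that $\preccurlyeq$ has a covering pair if either the Continuum Hypothesis holds or $2^{\aleph_0}=2^{\aleph_1}$. These results address questions of Mesyan, Mitchell, Morayne, and P\'eresse.
\end{abstract}

\maketitle

\section{introduction and background}

Let $\nat=\{0,1,2,\ldots\}$, and let $\nat^\nat$ be the semigroup of all maps $\nat\to\nat$, composed from right to left and equipped with the product topology. For $U,V\subseteq\nat^\nat$, the relation $U\preccurlyeq V$ holds when $U\subseteq\genset{V,C}$ for some countable $C\subseteq \nat^\nat$. The associated equivalence relation and strict order are denoted by $\approx$ and $\prec$. The countable sets form the least $\approx$-class, which we call \emph{trivial}. We write $\cont=2^{\aleph_0}$. The maps with at most two values form a semigroup $\fin_2$, which contains the Cantor set $\C=2^\nat$ as a subsemigroup. An \emph{embedding} of preorders is a map that preserves and reflects the relation.

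Bergman and Shelah \cite{BS} introduced the corresponding preorder for the symmetric group on $\nat$, and proved that the closed subgroups form just four classes. The semigroup version was studied by Mesyan \cite{Mesyan}, who found an infinite ascending chain and an incomparable pair, and by Mitchell, Morayne, P\'eresse, and Quick \cite{MMPQ}. A version for the symmetric inverse monoid is treated in \cite{Hampenberg}.

The strongest results known to us on the shape of $\preccurlyeq$ are those of Mesyan, Mitchell, Morayne, and P\'eresse \cite{MMMP}. They constructed anti-chains of closed subsemigroups of every finite size \cite[Theorem 5.1]{MMMP}, and a chain of length $\aleph_1$ of subsemigroups of $\fin_2$ \cite[Theorem 6.1]{MMMP}. They showed that every uncountable closed subsemigroup lies above an uncountable closed subsemigroup of $\fin_2$ \cite[Theorem 3.1]{MMMP}. They also proved that the Continuum Hypothesis (CH) is equivalent to the existence of a semigroup $S\approx\nat^\nat$ each of whose subsemigroups is countable or equivalent to $S$ \cite[Theorem 2.1]{MMMP}. Their questions ask for the number of classes, for the number of classes of closed subsemigroups, and for the preorders that embed in $\preccurlyeq$. They further ask whether there are infinite anti-chains, infinite descending chains, or \emph{covering pairs}, that is, pairs $U\prec V$ with no class strictly between them.

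We prove four theorems.

The main one, Theorem \ref{main}, states that a preorder embeds in $\preccurlyeq$ if and only if it embeds in the power set of $\cont$ modulo some $\sigma$-ideal with at most $\cont$ generators. The embedding can always be made into the subsemigroups of $\C$. It follows that there are exactly $2^\cont$ classes, that there are anti-chains of size $2^\cont$, and that there are ascending and descending chains of length $\cont^+$ (Corollary \ref{count}). In Theorem \ref{analytic} we show that every analytic preorder Borel reduces to $\preccurlyeq$ on the closed subsemigroups of $\C$. So the closed subsemigroups form exactly $\cont$ classes, which include an anti-chain of size $\cont$ and a chain ordered like the real line (Corollary \ref{closedcount}). Theorem \ref{basis} sharpens \cite[Theorem 3.1]{MMMP}: there are two explicit incomparable closed semigroups, one of which lies below any given uncountable closed subsemigroup. Lastly, Theorem \ref{cover} produces a covering pair under CH, and also under $2^{\aleph_1}=\cont$.

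This answers all of the above questions in ZFC except the last. For that one, Theorem \ref{basis} gives covering pairs in ZFC if only closed subsemigroups are considered. We do not know whether the hypothesis of Theorem \ref{cover} can be dropped when arbitrary subsemigroups are allowed.

\section{Two-valued maps}

A \emph{family} on a countably infinite set $\Omega$ is a subset of the power set $\pow(\Omega)$. Sets are identified with their characteristic functions. If $X$ is a family on $\Omega$, we identify $\Omega$ with $\nat$ and, following \cite[Section 6]{MMMP}, let $F_X$ be the subsemigroup of $\C$ consisting of the members of $X$, their complements, and the constants $0$ and $1$. The $\approx$-class of $F_X$ does not depend on the identification. We abbreviate $F_X\preccurlyeq F_Y$ to $X\preccurlyeq Y$.

If $c:\Omega\to\Omega'$ and $y\subseteq\Omega'$, then we call $c^{-1}(y)$ and $\Omega\setminus c^{-1}(y)$ the \emph{$c$-pullbacks} of $y$.

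\begin{lem}\label{pullback}
Let $X$ and $Y$ be families on $\Omega$ and $\Omega'$, respectively.
\begin{enumerate}
\item[(i)] $X\preccurlyeq Y$ if and only if there is a countable set $C$ of maps $\Omega\to\Omega'$ such that all but countably many members of $X$ are $c$-pullbacks of members of $Y$ with $c\in C$.
\item[(ii)] If $W\subseteq\nat^\nat$ and $W\preccurlyeq F_Y$, then $W\approx F_{X'}$ for some family $X'$ on $\nat$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\Omega=\Omega'=\nat$. Let $C$ be a countable submonoid of $\nat^\nat$ and let $f\in\genset{F_Y,C}\setminus C$. Looking at the rightmost factor from $F_Y$, we can write $f=hgc$ with $c\in C$, $g\in F_Y$, and $h\in\nat^\nat$. Thus $f\in\fin_2$. If moreover $f\in\C$ is not constant, then $g$ is not constant and $h$ permutes $\{0,1\}$, and so $f$ is a $c$-pullback of a member of $Y$. This gives the direct implication in (i). The converse is immediate, since the $c$-pullbacks of members of $Y$ lie in $F_Yc$.

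In (ii), the set $W\setminus\fin_2$ is countable by the above. Let $X'=\set{f^{-1}(f(0))}{f\in W\cap\fin_2}$. Each of $f$ and the characteristic function of $f^{-1}(f(0))$ is obtained from the other by composing on the left with an eventually zero map. There are only countably many such maps, and so $W\approx F_{X'}$.
\end{proof}

In particular, if $X\preccurlyeq\bigcup_{n\in\nat}Y_n$, then $X=\bigcup_{n\in\nat}X_n$ for some $X_n\preccurlyeq Y_n$.

\section{Embeddings}\label{embeddings}

If $\J$ is a $\sigma$-ideal on a set $I$, then $A\subseteq_\J B$ means that $A\setminus B\in\J$.

\begin{thm}\label{main}
The following are equivalent for a preorder $P$:
\begin{enumerate}
\item[(i)] $P$ embeds in the subsets of $\nat^\nat$ under $\preccurlyeq$;
\item[(ii)] $P$ embeds in the subsemigroups of $\C$ under $\preccurlyeq$;
\item[(iii)] $P$ embeds in $(\pow(I),\subseteq_\J)$ for some set $I$ of cardinality $\cont$ and some $\sigma$-ideal $\J$ on $I$ generated by at most $\cont$ sets.
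\end{enumerate}
\end{thm}

The proof starts from the familiar fact that no finite cycle contains a cycle of a different length. We place cycles at the nodes of a tree, and use Baire category to show that pullbacks must respect them.

Fix an injection $\ell:2^{<\nat}\to\{5,6,\ldots\}$, and identify $\ints_m$ with $\{0,\ldots,m-1\}$. A \emph{node of height $n$} is a triple $\nu=(s,u,e)$ with $s\in2^n$, $u\in\nat^n$, and $e\in\prod_{k<n}\ints_{\ell(s|_k)}$. Its \emph{block} is $\{\nu\}\times\ints_{\ell(s)}$. In this section and the next, $\Omega$ denotes the union of all the blocks. For $p\in 2^\nat$, $r\in\nat^\nat$, and $\varepsilon\in E_p=\prod_{n\in\nat}\ints_{\ell(p|_n)}$, define the \emph{path}
$$x(p,r,\varepsilon)=\big\{(p|_n,r|_n,\varepsilon|_n,j)\ :\ n\in\nat,\ j\in\{\varepsilon(n),\varepsilon(n)+1\}\big\}\subseteq\Omega,$$
where the addition is in $\ints_{\ell(p|_n)}$. A path meets exactly one block of each height, and it does so in two cyclically adjacent points. Distinct triples give distinct paths. For $A\subseteq2^\nat\times\nat^\nat$, put
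$$X_A=\set{x(p,r,\varepsilon)}{(p,r)\in A,\ \varepsilon\in E_p}.$$

Given injections $\theta_k:\nat\to\nat$ ($k\in\nat$) and a finite or infinite sequence $u$, let $\theta u$ be the sequence with $k$th term $\theta_k(u(k))$.

\begin{lem}\label{shift}
If $(p,r)\in B$ or $(p,\theta r)\in B$ for every $(p,r)\in A$, then $X_A\preccurlyeq X_B$.
\end{lem}
\begin{proof}
Let $c(s,u,e,j)=(s,\theta u,e,j)$. As the $\theta_k$ are injective, $x(p,r,\varepsilon)=c^{-1}(x(p,\theta r,\varepsilon))$. Now apply Lemma \ref{pullback} with $c$ and the identity map.
\end{proof}

\begin{lem}\label{cycles}
Let $m\geq5$, and let $a_j\in\Omega$ and paths $y_i$ be given for all $i,j\in\ints_m$.
\begin{enumerate}
\item[(i)] If $a_j\in y_i$ holds precisely when $j\in\{i,i+1\}$, then all the $a_j$ lie in the block of a single node $(s,u,e)$, and $\ell(s)=m$.
\item[(ii)] It is impossible that $a_j\in y_i$ holds precisely when $j\notin\{i,i+1\}$.
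\end{enumerate}
\end{lem}
\begin{proof}
Say that $a,b\in\Omega$ \emph{cross} if each of $\{a\}$, $\{b\}$, and $\{a,b\}$ is the intersection of $\{a,b\}$ with some path. Suppose that $a$ and $b$ lie on a common path but in different blocks. Then their heights differ, and we may suppose that $a$ is the lower. The node of $b$ determines all the lower points of any path through $b$, and so every path containing $b$ contains $a$. Hence points that cross lie in the same block.

In both (i) and (ii) the $a_j$ are distinct. In (i), the paths $y_{j-1},y_j,y_{j+1}$ show that $a_j$ and $a_{j+1}$ cross. So all the $a_j$ lie in the block of one node $(s,u,e)$. Since $a_j,a_{j+1}\in y_j$, these two points are adjacent in the cycle $\ints_{\ell(s)}$. This cycle therefore contains a cycle of length $m$, whence $\ell(s)=m$.

In (ii), $a_j\notin y_i$ if and only if $i\in\{j-1,j\}$. These two-element sets are distinct, and no two of them cover $\ints_m$. So any two of the $a_j$ cross, and they all lie in one block. But then $y_0$ contains $m-2\geq3$ points of that block, a contradiction.
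\end{proof}

For $r\in\nat^\nat$ and non-empty closed $Q\subseteq2^\nat$, let
$$Z(Q,r)=\set{(p,r,\varepsilon)}{p\in Q,\ \varepsilon\in E_p}.$$
This is a compact subspace of $(\nat^\nat)^3$ without isolated points. For $c:\Omega\to\Omega$, define a partial function $\varphi_c$ by setting $\varphi_c(p,r,\varepsilon)=r'$ if the second coordinate of $c(p|_n,r|_n,\varepsilon|_n,0)$ is $r'|_n$ for all but finitely many $n$. The domain of $\varphi_c$ is a countable union of closed sets on each of which $\varphi_c$ is continuous, and so $\varphi_c$ is Borel.

\begin{lem}\label{rigid}
Let $Z=Z(Q,r)$ and let $c:\Omega\to\Omega$. Then there is a nowhere dense set $N_c\subseteq Z$ with the following property. If $z=(p,r,\varepsilon)\in Z\setminus N_c$ and $x(z)$ is a $c$-pullback of $x(p',r',\varepsilon')$, then $p'=p$ and $r'=\varphi_c(z)$.
\end{lem}
\begin{proof}
Let $R^+$ be the set of $z\in Z$ such that $x(z)=c^{-1}(y)$ for some path $y$. Define $R^-$ likewise, using $\Omega\setminus c^{-1}(y)$. Let $N_c$ be the union of the boundaries of the closures of $R^+$ and $R^-$. This set is nowhere dense.

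Let $R$ be $R^+$ or $R^-$, and let $z=(p,r,\varepsilon)\in R\setminus N_c$. Then $R$ is dense in a neighbourhood of $z$. So for all sufficiently large $n$, and all $i\in\ints_m$ where $m=\ell(p|_n)$, there is $z_i=(q,r,\eta)\in R$ with $q|_n=p|_n$, $\eta|_n=\varepsilon|_n$, and $\eta(n)=i$. Let $y_i$ be a path witnessing that $z_i\in R$, let $\nu_n=(p|_n,r|_n,\varepsilon|_n)$, and let $a_j=c(\nu_n,j)$. We have $(\nu_n,j)\in x(z_i)$ if and only if $j\in\{i,i+1\}$. By Lemma \ref{cycles}(ii), $R$ cannot be $R^-$. By Lemma \ref{cycles}(i) and the injectivity of $\ell$, the map $c$ sends the block of $\nu_n$ into the block of a node $\mu_n$ whose first coordinate is $p|_n$.

Now let $z\notin N_c$ and let $x(z)$ be a $c$-pullback of $y=x(p',r',\varepsilon')$. We have shown that $z\notin R^-$, and so $x(z)=c^{-1}(y)$. For large $n$, the point $c(\nu_n,\varepsilon(n))$ lies both in $y$ and in the block of $\mu_n$, which has height $n$. Hence $\mu_n=(p'|_n,r'|_n,\varepsilon'|_n)$ for all large $n$, and the result follows.
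\end{proof}

We also use a theorem of Mycielski \cite[Theorem 19.1]{Kechris}: if $Z$ is a non-empty Polish space without isolated points, $G\subseteq Z$ is comeagre, and $R\subseteq Z^2$ is meagre, then $G$ contains a Cantor set no two distinct points of which are related by $R$.
\vspace{\baselineskip}

\proofref{main}
The implication (ii) $\Rightarrow$ (i) is trivial.

(i) $\Rightarrow$ (iii). Let $I$ be the set of pairs $(f,C)$ where $f\in\nat^\nat$ and $C\subseteq\nat^\nat$ is countable. Let $\J$ consist of the subsets of the sets $\set{(f,C)\in I}{C_0\not\subseteq C}$, where $C_0\subseteq\nat^\nat$ is countable. Then $|I|=\cont$ and $\J$ is a $\sigma$-ideal with $\cont$ generators. Put $\Phi(U)=\set{(f,C)\in I}{f\in\genset{U,C}}$. Then $\Phi(U)\subseteq_\J\Phi(V)$ if and only if there is a countable $C_0$ such that $\genset{U,C}\subseteq\genset{V,C}$ for all countable $C\supseteq C_0$. This is equivalent to $U\preccurlyeq V$.

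(iii) $\Rightarrow$ (ii). Since $\cont^{\aleph_0}=\cont$, there are $J_\beta\in\J$ ($\beta<\cont$) such that every member of $\J$ is contained in some $J_\beta$. Let $Z=Z(2^\nat,\mathbf 0)$, where $\mathbf 0$ is the zero sequence.

Call $w=(C,Y)$ a \emph{witness} if $C$ is a countable set of maps $\Omega\to\Omega$ and $Y$ is a countable family on $\Omega$. For such $w$, let $L_w$ be the set of $r\in\nat^\nat$ such that $\varphi_c^{-1}(r)\cap Z$ is non-meagre in $Z$ for some $c\in C$. Disjoint non-meagre Borel subsets of $Z$ are at most countable in number, and so $L_w$ is countable. Relate $z,z'\in Z$ if they have the same first coordinate, or if $\varphi_c(z)=\varphi_c(z')\notin L_w$ for some $c\in C$. This relation is Borel and has meagre sections, and so it is meagre by the Kuratowski-Ulam Theorem \cite[Theorem 8.41]{Kechris}. By Mycielski's theorem there is a Cantor set $K_w\subseteq Z$ of pairwise unrelated points such that
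\begin{equation}\label{generic}
x(z)\notin Y\quad\text{and}\quad z\notin N_c\qquad\text{for all }z\in K_w\text{ and }c\in C.
\end{equation}

List all the pairs consisting of a witness and an element of $I$ as $(w_\alpha,i_\alpha)$ ($\alpha<\cont$), where $w_\alpha=(C_\alpha,Y_\alpha)$. We recursively choose $z_\alpha=(p_\alpha,\mathbf 0,\varepsilon_\alpha)\in K_{w_\alpha}$, and then $r_\alpha\in\nat^\nat$, so that:
\begin{enumerate}
\item[(a)] $p_\alpha\neq p_\beta$ and $r_\alpha\neq r_\beta$ for all $\beta<\alpha$;
\item[(b)] $\varphi_c(z_\alpha)\notin\set{r_\beta}{\beta<\alpha}\setminus L_{w_\alpha}$ for all $c\in C_\alpha$;
\item[(c)] $r_\alpha\neq\varphi_c(z_\beta)$ for all $\beta\leq\alpha$ and $c\in C_\beta$.
\end{enumerate}
Conditions involving an undefined value of $\varphi_c$ are regarded as satisfied. Since the points of $K_{w_\alpha}$ are unrelated, at most $|\alpha|+\aleph_0<\cont$ candidates are excluded in each choice, and so the recursion can be carried out. By (b) and (c),
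\begin{equation}\label{labels}
\text{if }c\in C_\alpha\text{ and }\varphi_c(z_\alpha)=r_\beta,\text{ then }r_\beta\in L_{w_\alpha}.
\end{equation}

For $A\subseteq I$, define
$$A^*=\set{(p_\alpha,\mathbf 0)}{i_\alpha\in A}\cup\set{(p_\alpha,r_\beta)}{i_\alpha\in J_\beta}.$$
We will show that $A\subseteq_\J B$ if and only if $X_{A^*}\preccurlyeq X_{B^*}$, so that $A\mapsto F_{X_{A^*}}$ is the required embedding.

Suppose that $A\setminus B\subseteq J_\beta$. Every element of $A^*\setminus B^*$ has the form $(p_\alpha,\mathbf 0)$ with $i_\alpha\in J_\beta$, and then $(p_\alpha,r_\beta)\in B^*$. So Lemma \ref{shift} applies with $\theta_k(n)=n+r_\beta(k)$.

Conversely, suppose that $X_{A^*}\preccurlyeq X_{B^*}$. Let $w=(C,Y)$ consist of the maps and the exceptional family given by Lemma \ref{pullback}(i). Let $i\in A\setminus B$, and take $\alpha$ with $(w_\alpha,i_\alpha)=(w,i)$. Then $x(z_\alpha)\in X_{A^*}$. By (\ref{generic}) and Lemma \ref{rigid}, there is $c\in C$ with $(p_\alpha,\varphi_c(z_\alpha))\in B^*$. Since $i\notin B$ and $p_\alpha$ determines $\alpha$, it follows that $\varphi_c(z_\alpha)=r_\beta$ for some $\beta$ with $i\in J_\beta$. By (\ref{labels}), $r_\beta\in L_w$. Therefore
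$$A\setminus B\subseteq\bigcup\set{J_\beta}{r_\beta\in L_w}.$$
This is a countable union, because $L_w$ is countable and the $r_\beta$ are distinct. Hence $A\setminus B\in\J$. \qed

\begin{cor}\label{count}
There are exactly $2^\cont$ classes under $\approx$. The subsemigroups of $\C$ contain, under $\preccurlyeq$, an anti-chain of size $2^\cont$, a copy of every partial order of size at most $\cont$, and strictly ascending and strictly descending chains of length $\cont^+$.
\end{cor}
\begin{proof}
Taking $\J=\{\emptyset\}$, we obtain an embedding of $(\pow(\cont),\subseteq)$. Every partial order of size at most $\cont$ embeds in $\pow(\cont)$ by means of its principal down-sets. The graphs of the functions $\cont\to2$ form an anti-chain of size $2^\cont$ in $\pow(\cont\times2)$. On the other hand, $\nat^\nat$ has only $2^\cont$ subsets.

For the chains, let $I$ be the set of pairs $(d,\xi)$ where $d\subseteq\cont$ is countable and $\xi<\cont$. Let $\J$ be generated by the sets $\set{(d,\xi)}{\alpha\notin d}$ for $\alpha<\cont$. Put $f_0(d)=0$. For $0<\gamma<\cont^+$, fix a surjection $\pi_\gamma:\cont\to\gamma$ and put
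$$f_\gamma(d)=\sup\set{f_{\pi_\gamma(\alpha)}(d)+1}{\alpha\in d}.$$
This is less than $\cont$, because $\cont$ has uncountable cofinality. If $\delta=\pi_\gamma(\alpha)$, then $f_\delta(d)<f_\gamma(d)$ whenever $\alpha\in d$. So the sets $\set{(d,\xi)}{\xi<f_\gamma(d)}$ strictly increase under $\subseteq_\J$, and their complements strictly decrease.
\end{proof}

If $2^\cont=\cont^+$, then there are no chains of cardinality greater than $\cont^+$.

\section{Closed subsemigroups}

The closed subsets of $\C$ form a standard Borel space. Its Borel sets are generated by the sets $\set{K}{K\cap O\neq\emptyset}$ with $O$ open.

\begin{thm}\label{analytic}
Let $R$ be an analytic preorder on a Polish space $P$. Then there is a Borel map $z\mapsto S_z$ from $P$ to the closed subsemigroups of $\C$ such that $z\mathrel Rz'$ if and only if $S_z\preccurlyeq S_{z'}$.
\end{thm}

A \emph{tree} is a set of tuples of finite sequences of equal length that is closed under restriction, and $[T]$ denotes the set of infinite branches of a tree $T$. The next lemma is a variant of the normal form for analytic preorders due to Louveau and Rosendal \cite{LR}.

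\begin{lem}\label{normal}
Let $R$ be an analytic preorder on $2^\nat$. Then there are trees $T_z$ on $2\times\nat$ $(z\in2^\nat)$ such that:
\begin{enumerate}
\item[(i)] the elements of $T_z$ of length $n$ depend only on $z|_n$;
\item[(ii)] the projection of $[T_z]$ to $2^\nat$ is $\set{p}{p\mathrel Rz}$;
\item[(iii)] if $z\mathrel Rz'$, then there are injections $\theta_k:\nat\to\nat$ such that $(p,\theta r)\in[T_{z'}]$ for all $(p,r)\in[T_z]$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a tree $T$ on $2\times2\times\nat$ such that $z\mathrel Rz'$ if and only if $(z,z',w)\in[T]$ for some $w\in\nat^\nat$. For the second coordinate of $T_z$, identify $\nat$ with the set of finite sequences over $\nat\times2$. A pair $(s,u)$ of length $n$ is placed in $T_z$ if there are $m\geq0$, $s_0,\ldots,s_m\in2^n$, and $w_1,\ldots,w_m\in\nat^n$ such that $s_0=s$, $s_m=z|_n$, $(s_{j-1},s_j,w_j)\in T$ for $1\leq j\leq m$, and
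$$u(k)=\big((w_1(k),s_1(k)),\ldots,(w_m(k),s_m(k))\big)\quad\text{for all }k<n.$$
Then (i) is clear. A branch $(p,r)$ of $T_z$ is a code for a finite chain $p=z_0\mathrel Rz_1\mathrel R\cdots\mathrel Rz_m=z$ together with witnesses for its links, and this gives (ii). For (iii), take $w$ with $(z,z',w)\in[T]$, and let $\theta_k$ append the term $(w(k),z'(k))$ to a finite sequence.
\end{proof}

\proofref{analytic}
By transporting $R$ along a Borel injection $P\to2^\nat$ and adding the diagonal, we may assume that $P=2^\nat$. Let $T_z$ be as in Lemma \ref{normal}, and let $K_z$ be the family of all $x\subseteq\Omega$ such that:
\begin{enumerate}
\item[(a)] $x$ meets each block in the empty set or in two cyclically adjacent points;
\item[(b)] $x$ meets at most one block of each height;
\item[(c)] if $(s,u,e,j)\in x$, then $(s,u)\in T_z$, and $(s|_k,u|_k,e|_k,i)\in x$ whenever $k$ is less than the length of $s$ and $i\in\{e(k),e(k)+1\}$.
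\end{enumerate}
These conditions are closed, and so $S_z=F_{K_z}$ is a closed subsemigroup of $\C$. The infinite members of $K_z$ are exactly the paths in $X_{[T_z]}$. Hence $K_z\approx X_{[T_z]}$.

The finite members of $K_z$ are dense in $K_z$, since the points of a member below any given height form another member. Whether a given finite set belongs to $K_z$ depends on only finitely many values of $z$. Thus $\set{z}{S_z\cap O\neq\emptyset}$ is open for every open $O$, and $z\mapsto S_z$ is Borel.

If $z\mathrel Rz'$, then $S_z\preccurlyeq S_{z'}$ by Lemmas \ref{normal}(iii) and \ref{shift}. Conversely, suppose that $X_{[T_z]}\preccurlyeq X_{[T_{z'}]}$, and let $C$ be as in Lemma \ref{pullback}(i). Choose $r$ with $(z,r)\in[T_z]$. By the Baire Category Theorem, some point of $Z(\{z\},r)$ lies outside $N_c$ for all $c\in C$ and does not give one of the countably many exceptional paths. By Lemma \ref{rigid}, $(z,r')\in[T_{z'}]$ for some $r'$, and so $z\mathrel Rz'$. \qed

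\begin{cor}\label{closedcount}
Exactly $\cont$ classes contain closed subsemigroups. These classes include an anti-chain of size $\cont$, a chain isomorphic to $\mathbb R$, and a copy of every partial order of size at most $\aleph_1$.
\end{cor}
\begin{proof}
There are only $\cont$ closed subsets of $\nat^\nat$. Apply Theorem \ref{analytic} to equality on $2^\nat$, to the usual order on $\mathbb R$, and to inclusion modulo finite sets on $\pow(\nat)$. By Parovi\v cenko's theorem \cite{Par}, every Boolean algebra of size at most $\aleph_1$, and hence every partial order of that size, embeds in $\pow(\nat)$ modulo finite sets.
\end{proof}

Under CH, therefore, a partial order embeds in the classes of closed subsemigroups if and only if its size is at most $\cont$.

\section{Minimal closed subsemigroups}

Let $\B$ be the family on $2^{<\nat}$ consisting of the branches $\set{\sigma|_n}{n\in\nat}$ for $\sigma\in2^\nat$, and let $\D$ be the family of all initial segments of $\mathbb Q$. Both families are closed and uncountable, and so the same is true of $F_\B$ and $F_\D$.

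\begin{thm}\label{basis}
The semigroups $F_\B$ and $F_\D$ are incomparable. If $S$ is an uncountable closed subsemigroup of $\nat^\nat$, then $F_\B\preccurlyeq S$ or $F_\D\preccurlyeq S$.
\end{thm}

It follows that the classes of $F_\B$ and $F_\D$ are precisely the minimal non-trivial classes of closed subsemigroups. The fact that every uncountable analytic almost disjoint family contains a copy of $\B$ can be found in \cite[Theorem 8.1]{Aviles}, and our use of Ramsey theory on the binary tree is in the spirit of \cite{ADK}.

Binary sequences of equal length are ordered lexicographically. We require the following case of Milliken's theorem \cite{Milliken}. Suppose that the pairs $s<t$ of finite binary sequences of equal length are coloured with finitely many colours. Then there is a map $t\mapsto\hat t$ from $2^{<\nat}$ to itself, preserving equality of lengths, such that $\widehat{t\jas i}$ always extends $\hat t\jas i$ and all the pairs $\hat s<\hat t$ with $s$ and $t$ of equal length have the same colour.

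\begin{lem}\label{canonical}
Let $K\subseteq\C$ be a Cantor set. Then there are $\lambda,\rho\in\{0,1\}$, a map $m:2^{<\nat}\to\nat$, and points $x_\sigma\in K$ $(\sigma\in2^\nat)$ such that for all $n\in\nat$ and $\tau\in2^n$
$$x_\sigma(m(\tau))=\begin{cases}\lambda&\text{if }\sigma|_n<\tau\\1-\lambda&\text{if }\sigma|_n=\tau\\\rho&\text{if }\sigma|_n>\tau.\end{cases}$$
\end{lem}
\begin{proof}
We define non-empty relatively clopen sets $K_t\subseteq K$ and numbers $n_t$ for $t\in2^{<\nat}$, starting with $K_\emptyset=K$. Suppose that $K_t$ is defined for all $t\in2^n$. For each such $t$, choose a coordinate $n_t$ that takes both values on $K_t$. Then, for $s\in2^n$ and $i\in\{0,1\}$, choose $K_{s\jas i}\subseteq\set{x\in K_s}{x(n_s)=i}$ on which all the coordinates $n_t$ ($t\in2^n$) are constant.

Colour a pair $s<t$ by the value of the coordinate $n_t$ on $K_{s\jas0}$ together with the value of the coordinate $n_s$ on $K_{t\jas0}$. Apply Milliken's theorem, and replace $K_t$ and $n_t$ by $K_{\hat t}$ and $n_{\hat t}$. We obtain $\lambda$ and $\rho$ such that, for $s$ and $t$ of equal length, the coordinate $n_t$ has value $\lambda$ on $K_{s\jas0}$ if $s<t$, value $\rho$ on $K_{s\jas0}$ if $s>t$, and value $i$ on $K_{t\jas i}$.

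Next we define a sequence $\tau^*$ for each $\tau\in2^{<\nat}$, starting with $\emptyset^*=\emptyset$. If $\tau_0<\cdots<\tau_{N-1}$ are the binary sequences of length $n$, put
$$t_k=\tau_k^*\jas0^k,\qquad m(\tau_k)=n_{t_k},\qquad(\tau_k\jas j)^*=t_k\jas(1-\lambda)\jas0^{N-k-1}\jas j\quad(j\in\{0,1\}).$$
The map $\tau\mapsto\tau^*$ preserves equality of lengths and the lexicographic order. By compactness, we may choose $x_\sigma\in\bigcap_nK_{(\sigma|_n)^*}$. Suppose that $\sigma|_n=\tau_l$. If $l=k$, then $x_\sigma\in K_{t_k\jas(1-\lambda)}$. If $l\neq k$, then $x_\sigma\in K_{s\jas0}$ for some $s\neq t_k$ of the same length as $t_k$, and $s<t_k$ if and only if $l<k$. The formula follows.
\end{proof}

\proofref{basis}
Suppose that $\B\preccurlyeq\D$. By Lemma \ref{pullback}, for some $c$ there are uncountably many branches of the form $c^{-1}(y)$ with $y\in\D$, or uncountably many whose complements have this form. These branches form a chain under inclusion, which is absurd.

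Suppose that $\D\preccurlyeq\B$. Then, in the same way, for some $c$ there is an uncountable chain of sets $c^{-1}(y)$ with $y\in\B$. If $c^{-1}(y)\subsetneq c^{-1}(y')$, then $y\cap y'$ is finite and $c^{-1}(y)=c^{-1}(y\cap y')$. So all but at most one member of the chain is the preimage of a finite set, and the chain is countable, a contradiction.

An uncountable closed set $S\subseteq\nat^\nat$ has cardinality $\cont$. By \cite[Lemma 3.2]{MMMP}, there are $U\subseteq S$ and $f\in\C$ such that $K=fU$ is a Cantor set in $\C$. Then $F_K\approx K\preccurlyeq S$. Apply Lemma \ref{canonical} to $K$. If $\lambda=\rho$, then the branch determined by $\sigma$ is an $m$-pullback of $x_\sigma$, and so $F_\B\preccurlyeq S$.

Suppose that $\lambda\neq\rho$. Identify $\mathbb Q$ with the lexicographically ordered set of non-zero, eventually zero elements of $2^\nat$. For each $q\in\mathbb Q$, choose $\tau$ such that $q$ is $\tau$ followed by zeros, and put $c(q)=m(\tau)$. If $\tau$ has length $n$, then $q\leq\sigma$ if and only if $\tau\leq\sigma|_n$. Hence $\set{q}{q\leq\sigma}$ is a $c$-pullback of $x_\sigma$. All but countably many initial segments of $\mathbb Q$ have this form, and so $F_\D\preccurlyeq S$. \qed

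\section{Covering pairs}

The semigroup in \cite[Theorem 2.1]{MMMP} has only two classes among its own subsemigroups. In the next theorem, there are only two classes in an entire interval of $\preccurlyeq$.

\begin{thm}\label{cover}
Assume that CH holds or that $2^{\aleph_1}=\cont$. Then there are subsemigroups $U\prec V$ of $\C$ such that every $W\subseteq\nat^\nat$ with $U\preccurlyeq W\preccurlyeq V$ satisfies $W\approx U$ or $W\approx V$.
\end{thm}

The hypothesis holds under Martin's Axiom, and also whenever $2^{\aleph_1}=\aleph_2$.

As in the proof of \cite[Theorem 2.1]{MMMP}, we use an $\omega_1$-sequence each of whose terms encodes the earlier ones. Values of characteristic functions are added modulo $2$, so that the $c$-pullbacks of $v$ are $vc$ and $vc+1$. Fix injections $\iota_n:\nat\to\nat$ ($n\in\nat$) whose images, called \emph{columns}, partition $\nat$. For $s=(s(0),\ldots,s(m-1))$, let $\iota_s=\iota_{s(0)}\cdots\iota_{s(m-1)}$, where $\iota_\emptyset$ is the identity.

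Let $v_\alpha$ ($\alpha<\omega$) list the finite subsets of $\nat$ without repetition. For $\omega\leq\alpha<\omega_1$, choose $e_\alpha:\nat\to\alpha$ taking every value infinitely often, and define $v_\alpha\in\C$ by
$$v_\alpha\iota_n=v_{e_\alpha(n)}\quad\text{for all }n\in\nat.$$
The $v_\alpha$ are distinct. Indeed, suppose that $\alpha$ is least such that $v_\alpha=v_\beta$ for some $\beta<\alpha$. Then $\alpha\geq\omega$, so $v_\alpha$ is infinite and $\beta\geq\omega$. Choosing $n$ with $e_\alpha(n)=\beta$ gives $v_\beta=v_\beta\iota_n=v_{e_\beta(n)}$, contrary to minimality.

Let $\V=\set{v_\alpha}{\alpha<\omega_1}$, and call a family $X$ \emph{small} if $\V\not\preccurlyeq X$. The maps $\iota_n$ show that no uncountable subfamily of $\V$ is small.

\begin{lem}\label{bound}
If $X_\xi$ $(\xi<\cont)$ are small families on $\nat$, then there is a small family $Y$ such that $X_\xi\preccurlyeq Y$ for all $\xi<\cont$.
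\end{lem}
\begin{proof}
Choose distinct $r_\xi\in2^\nat$. For $x\in X_\xi$, let $y(\xi,x)=\set{r_\xi|_n}{n\in x}$, and let $Y_\xi=\set{y(\xi,x)}{x\in X_\xi}$. The set $x$ is the preimage of $y(\xi,x)$ under $n\mapsto r_\xi|_n$. If $k\notin x$, then $y(\xi,x)$ is the preimage of $x$ under the map that sends each $r_\xi|_n$ to $n$ and every other sequence to $k$. So $Y_\xi\approx X_\xi$. Put $Y=\bigcup_{\xi<\cont}Y_\xi$.

Suppose that $\V\preccurlyeq Y$. Then there are a map $c$, some $k\in\{0,1\}$, and an uncountable $\Gamma\subseteq\omega_1$ such that each $\alpha\in\Gamma$ satisfies $v_\alpha+k=c^{-1}(y_\alpha)$ for some $\xi(\alpha)$ and some $y_\alpha\in Y_{\xi(\alpha)}$. Since each $Y_\xi$ is small, the map $\alpha\mapsto\xi(\alpha)$ has countable fibres, and we may assume that it is injective. Then $y_\alpha\cap y_{\alpha'}$ is finite for all distinct $\alpha,\alpha'\in\Gamma$. So there are only countably many sets of the form
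$$\iota_n^{-1}\big((v_\alpha+k)\cap(v_{\alpha'}+k)\big)\qquad(n\in\nat,\ \alpha,\alpha'\in\Gamma,\ \alpha\neq\alpha').$$
But for every $\beta<\omega_1$ there are $n\in\nat$ and distinct $\alpha,\alpha'\in\Gamma$ with $e_\alpha(n)=e_{\alpha'}(n)=\beta$, by the pigeonhole principle. Thus every $v_\beta+k$ has the displayed form, a contradiction.
\end{proof}

\begin{lem}\label{finitecopies}
Assume CH. Then the maps $e_\alpha$ can be chosen so that the following holds for every $c\in\nat^\nat$ and all sufficiently large $\gamma<\omega_1$. If $v_\gamma$ is a $c$-pullback of $v_\alpha$, then there is a finite $F\subseteq\nat^{<\nat}$ such that:
\begin{enumerate}
\item[(i)] $v_\alpha\iota_s=v_\gamma$ for all $s\in F$;
\item[(ii)] $c(t)\in\set{\iota_s(t)}{s\in F}$ for all $t$ outside finitely many columns.
\end{enumerate}
\end{lem}
\begin{proof}
For a partial map $c$ from $\nat$ to $\nat$ and $s\in\nat^{<\nat}$, let $c_s$ be the partial map $\iota_s^{-1}c$. By CH, the set of all partial maps is an increasing union of countable sets $M_\alpha$ ($\alpha<\omega_1$), each closed under the operations $c\mapsto c_s$.

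At stage $\alpha\geq\omega$, for each $c\in M_\alpha$, $\beta<\alpha$, and $k\in\{0,1\}$, consider the following three systems of equations in an unknown $v\in\C$:
\begin{enumerate}
\item[(A)] $v(c(t))=v_\beta(t)+k$ for all $t\in\dom c$;
\item[(B)] $v(t)=v_\beta(c(t))+k$ for all $t\in\dom c$;
\item[(C)] $v(t)=v(c(t))+k$ for all $t\in\dom c$ with $c(t)\neq t$.
\end{enumerate}
Call a system \emph{wide} if it evaluates $v$ in infinitely many columns. Given a wide system and finitely many values of $e_\alpha$, some equation involves a column on which $v_\alpha$ is not yet specified. Any finite set may be placed in an unspecified column, and so we can falsify that equation by choosing at most two more values of $e_\alpha$. Hence the maps $e_\alpha$ for which $v_\alpha$ solves the system form a nowhere dense subset of $\alpha^\nat$, where $\alpha$ is discrete. The maps that take every value infinitely often form a comeagre set. By the Baire Category Theorem, we can choose $e_\alpha$ so that $v_\alpha$ solves none of the countably many wide systems of stage $\alpha$.

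Now suppose that $\gamma\geq\omega$, that $c\in M_\gamma$ is total, and that $v_\gamma=v_\alpha c+k$. We build a tree $T\subseteq\nat^{<\nat}$ with ordinal labels $\delta(s)$. The root $\emptyset$ has label $\alpha$. If $\delta(s)\leq\gamma$, then $s$ is a leaf. If $\delta(s)>\gamma$, then the children of $s$ are the sequences $s\jas n$ with $\dom c_{s\jas n}\neq\emptyset$, and $\delta(s\jas n)=e_{\delta(s)}(n)$. For every $s\in T$ we have $c_s\in M_\gamma$, $v_\alpha\iota_s=v_{\delta(s)}$, and
\begin{equation}\label{node}
v_\gamma(t)=v_{\delta(s)}(c_s(t))+k\quad\text{for all }t\in\dom c_s.
\end{equation}

If $\delta(s)>\gamma$, then (\ref{node}) says that $v_{\delta(s)}$ solves a system of type (A) of stage $\delta(s)$. So the image of $c_s$ meets only finitely many columns, and $s$ has finitely many children. Labels decrease along branches, and so $T$ is finite by K\"onig's Lemma. When $\delta(s)>\gamma$, the set $\dom c_s$ is partitioned by the domains belonging to the children of $s$. Hence the sets $\dom c_s$ with $s\in T$ and $\delta(s)\leq\gamma$ partition $\nat$.

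If $\delta(s)<\gamma$, then by (\ref{node}), $v_\gamma$ solves a system of type (B), and so $\dom c_s$ meets only finitely many columns. If $\delta(s)=\gamma$, then $v_\gamma$ solves a system of type (C), and so $c_s(t)=t$ for all $t\in\dom c_s$ outside finitely many columns. Therefore $F=\set{s\in T}{\delta(s)=\gamma}$ is as required.
\end{proof}

\proofref{cover}
We first find a small family $Y$ such that
\begin{equation}\label{absorb}
X\preccurlyeq Y\quad\text{for every small family }X\preccurlyeq\V.
\end{equation}

\noindent{\bf Case 1.} \emph{$2^{\aleph_1}=\cont$.}

Choose the $e_\alpha$ arbitrarily. Every family $X\preccurlyeq\V$ on $\nat$ has size at most $\aleph_1$, and so there are at most $\cont^{\aleph_1}=\cont$ such families. Lemma \ref{bound} yields $Y$.
\vspace{\baselineskip}

\noindent{\bf Case 2.} \emph{CH holds.}

Choose the $e_\alpha$ as in Lemma \ref{finitecopies}, and let $c\in\nat^\nat$. For each finite $F\subseteq\nat^{<\nat}$ and each $n\in\nat$, select a map $d\in\nat^\nat$ such that
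$$cd(t)\in\set{\iota_s\iota_n(t)}{s\in F}\quad\text{for all }t\in\nat,$$
if there is one. Let $D_c$ be the countable set of selected maps. For $\beta<\omega_1$, put
$$X(c,\beta)=\set{v_\alpha c}{\alpha<\omega_1\text{ and }v_\alpha cd\neq v_\beta\text{ for all }d\in D_c}.$$

We claim that $X(c,\beta)$ is small. If not, then for some $c'\in\nat^\nat$ and uncountably many $\gamma$, the set $v_\gamma$ is a $c'$-pullback of some $v_\alpha c\in X(c,\beta)$. Take such a $\gamma>\max(\beta,\omega)$ large enough for Lemma \ref{finitecopies} to apply to $cc'$, and let $F$ be the resulting finite set. Choose $n$ such that $e_\gamma(n)=\beta$ and the $n$th column is not among the exceptions in Lemma \ref{finitecopies}(ii). Then $c'\iota_n$ satisfies the condition on $d$ for $F$ and $n$, and so some $d\in D_c$ was selected for this pair. By Lemma \ref{finitecopies}(i), $v_\alpha cd=v_\gamma\iota_n=v_\beta$. This contradiction proves the claim.

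By Lemma \ref{bound}, there is a small $Y$ lying above all of the families $X(c,\beta)$. Let $X\preccurlyeq\V$ be a small family on $\nat$, and let $C$ be as in Lemma \ref{pullback}(i). For $c\in C$, let $X_c$ consist of those $v_\alpha c$ that belong to $F_X$. Then every $X_c$ is small, and $X\preccurlyeq\bigcup_{c\in C}X_c$. If $X_c\not\subseteq X(c,\beta)$ for every $\beta$, then the maps in $D_c$ would show that $\V\preccurlyeq X_c$. Hence each $X_c$ is contained in some $X(c,\beta)$, and so $X\preccurlyeq Y$. This proves (\ref{absorb}).
\vspace{\baselineskip}

In either case, regard $Y$ as a family on $\nat$, and put $U=F_Y$ and $V=F_{Y\cup\V}$. Then $U\prec V$, since $Y$ is small. Suppose that $U\preccurlyeq W\preccurlyeq V$. By Lemma \ref{pullback}, $W\approx F_{X_0\cup X_1}$ for some $X_0\preccurlyeq Y$ and $X_1\preccurlyeq\V$. If $X_1$ is small, then $X_1\preccurlyeq Y$ by (\ref{absorb}), and so $W\approx U$. Otherwise $F_\V\preccurlyeq W$, which together with $U\preccurlyeq W$ gives $W\approx V$. \qed

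\end{document}
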